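\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Concentration for the critical Kirchhoff equation]
{Concentrating solutions of the critical Kirchhoff equation:\\ a short proof without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Li and Peng proved existence, multiplicity, concentration and exponential decay of positive solutions of the singularly perturbed critical Kirchhoff equation in $\R^3$ near a local minimum of the potential. We give a short proof of all these statements, under weaker hypotheses. The equation is never modified and no limit equation is solved. The proof uses neither concentration of measures nor Moser iteration. It rests on one dilation-invariant inequality and one constraint, which turns out to be inactive.
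\end{abstract}

\maketitle

\section{Introduction}

Let $a>0$ and $b\ge0$. We study weak solutions $u\in H^1(\R^3)$, with $\int Vu^2<\infty$, of
\begin{equation}\label{E}
-\Bigl(\e^2a+\e b\int_{\R^3}|\nabla u|^2\Bigr)\Delta u+V(x)u=f(u)+u^5,\qquad u>0\quad\text{in }\R^3 .
\end{equation}
Our hypotheses are the following.
\begin{itemize}
\item[(V)] $V$ is continuous, $V\ge\alpha>0$, and $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some nonempty bounded open set $\Lambda$.
\item[(f)] $f$ is continuous on $[0,\infty)$, $f(s)/s^3$ is nonnegative and nondecreasing, $f(s)=o(s^5)$ as $s\to\infty$, and
$\ell:=\lim_{s\to\infty}f(s)/s^3\in\bigl(\tfrac8\pi\sqrt{V_0},\infty\bigr]$.
\end{itemize}
The set $M=\{x\in\Lambda:V(x)=V_0\}$ is compact and nonempty. Let $M_\delta$ be its closed $\delta$-neighbourhood. As usual, $\cat_Y(Z)$ is the least number of closed subsets of $Y$, each contractible in $Y$, that cover $Z$.

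\begin{theorem}
Assume {\rm(V)} and {\rm(f)}, and let $\delta>0$. There are $\e_0,C,\beta>0$ and, for each $\e\in(0,\e_0]$, a set $\mathcal S_\e$ of at least $\cat_{M_\delta}(M)\ge1$ solutions of \eqref{E} with the following properties. Every $u\in\mathcal S_\e$ is $C^1$ and attains its maximum. Every maximum point $x_u$ lies in $\Lambda$, and
\[
u(x)\le C\exp\bigl(-\beta|x-x_u|/\e\bigr)\qquad(x\in\R^3).
\]
As $\e\to0$, we have $\dist(x_u,M)\to0$, and hence $V(x_u)\to V_0$, uniformly over $u\in\mathcal S_\e$.
\end{theorem}

This contains Theorems 1.1 and 1.2 of He, Li and Peng \cite{HLP}. They assume that $f\in C^1$, that $f(s)/s^3$ increases strictly from $0$, that $f(s)\le C(1+s^{q-1})$ for some $q<6$, and that $f(s)\ge\lambda s^{q_1}$, where either $3<q_1<5$, or $q_1=3$ and $\lambda$ is large. These conditions imply (f). They also take $V$ locally H\"older continuous and, for multiplicity, require $V_0=\inf_{\R^3}V$.

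\subsection*{Known proofs}
Global minima of $V$ were treated by He and Zou \cite{HZ} in the subcritical case, and by Wang, Tian, Xu and Zhang \cite{WTXZ} in the critical case with a large factor in front of $f$.

For local minima, the proof in \cite{HLP} modifies the equation by the penalization of del Pino and Felmer \cite{dPF}. It computes a compactness threshold depending on $a$ and $b$, solves both the penalized equation and the limit equation, and returns to \eqref{E} by Moser iteration. Multiplicity then needs Lions' concentration of measures and a further compactness analysis. The proof of the decay estimate is omitted there.

The existence and concentration statement was later extended to nonlinearities without the monotonicity in (f), which we do not treat, by He and Li \cite{HL}, He \cite{He}, and Zhang, Costa and do \'O \cite{ZCO}. The proof in \cite{ZCO} is the simplest earlier one that we know. It truncates the nonlinearity so as to bring it under the subcritical theorem of Figueiredo, Ikoma and Santos J\'unior \cite{FIS}, which is proved by the method of Byeon and Jeanjean \cite{BJ}. It also takes from earlier papers the existence, compactness and uniform boundedness of the ground states of the critical limit equation. It does not give the category bound.

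Two other approaches are related. Zhang and Zou \cite{ZZ} minimize locally on the Nehari manifold, but at strict \emph{global} minima of $V$. Deng, Shuai and Zhong \cite{DSZ} transfer solutions from the case $b=0$, provided an auxiliary equation for the parameter can be solved, and apply this to subcritical powers.

\subsection*{What is new}
The contribution is the proof; the weaker hypotheses are a by-product. There are three simplifications.
\begin{enumerate}
\item The limit equation and the Kirchhoff threshold are replaced by the best constant $\kappa$ in the inequality \eqref{kappa}, which involves neither $a$ nor $b$.
\item We work with the original functional, on functions that exceed the obstacle $\e^{-1}\one_{\Lambda/\e}$ by at most $\eta$ in $L^6$. This one constraint localizes the problem in $\Lambda$ and also gives the Palais--Smale condition, by dominated convergence. A single statement (Proposition~\ref{key}) shows that the constraint is inactive, and yields both multiplicity and concentration.
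\item One application of Hardy's inequality gives the uniform bound and the exponential decay together, without iteration.
\end{enumerate}

Several ingredients are classical. The constant $\kappa$ is a form of the constrained problem of Berestycki and Lions \cite{BL}; see \cite{ASM} for critical growth and \cite{FM} for such generalized Sobolev inequalities. Dilations are used as in \cite{JT} and, for Kirchhoff equations, \cite{Az}. Lemma~\ref{rays} follows Szulkin and Weth \cite{SW}, and Lemma~\ref{gap} is a Brezis--Nirenberg estimate \cite{BN}. Proposition~\ref{key} combines the IMS localization formula with an elementary form of Lions' vanishing--dichotomy argument \cite{Li}. The barycentre argument is that of Benci and Cerami \cite{BC}. Lemma~\ref{decay} is in the spirit of Kato-class estimates \cite{AS}. All of these steps are proved below.

\subsection*{Results used without proof}
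We use the sharp Sobolev inequality $S|u|_6^2\le|\nabla u|_2^2$ and its extremal \cite{Ta}, Hardy's inequality $\int u^2/|x|^2\le4|\nabla u|_2^2$, Rellich's theorem, interior regularity for $\Delta$, the strong maximum principle \cite{GT}, and two general facts. Here $|\cdot|_p$ is the norm of $L^p(\R^3)$.
\begin{itemize}
\item[(BL)] \emph{Brezis--Lieb lemma} \cite[Theorem 2]{BrL}. Let $j\in C^1(\R)$ with $j(0)=0$ and $|j'(s)|\le C(|s|+|s|^5)$. If $(p_n)$ is bounded in $L^2\cap L^6$ and $p_n\to w$ a.e., then $\int j(p_n)-\int j(p_n-w)\to\int j(w)$.
\item[(LS)] \emph{Lusternik--Schnirelmann theorem} (\cite{Pa}, \cite[Chapter 5]{Wi}). Let $\varphi$ be a $C^1$ function, bounded below, on a smooth closed hypersurface $\Sigma$ of a Hilbert space, and let $\Omega=\{\varphi<c'\}$ for some $c'\in\R$. Suppose that every sequence in $\Omega$ along which $\nabla_\Sigma\varphi\to0$ has a subsequence converging in $\Sigma$. Then $\Omega$ contains at least $\cat_\Omega(Z)$ critical points of $\varphi$, for every compact $Z\subset\Omega$.
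\end{itemize}

\section{The setting}

Put $h(s)=f(s)+s^5$ for $s\ge0$, and $h(s)=f(s)=0$ for $s<0$. Let $H$ and $F$ be the primitives of $h$ and $f$ vanishing at $0$. By (f), $h$ is continuous and nondecreasing, and for some $C_0$
\begin{equation}\label{h}
0\le4H(s)\le sh(s),\qquad 0\le h(s)\le\tfrac\alpha4|s|+C_0|s|^5 .
\end{equation}
Write $D(u)=\int|\nabla u|^2$ and $V_\e(x)=V(\e x)$ for $\e>0$. For $\e=0$, $V_\e$ means the constant $V_0$. Let $X_\e$ be the Hilbert space of all $u\in H^1(\R^3)$ with $\|u\|^2:=aD(u)+\int V_\e u^2<\infty$. On $X_\e$ define the $C^1$ functionals
\[
P_\e(u)=\int\Bigl(H(u)-\tfrac12V_\e u^2\Bigr),\qquad
J_\e(u)=\tfrac a2D(u)+\tfrac b4D(u)^2-P_\e(u).
\]
Critical points of $J_\e$ are nonnegative (test with the negative part) and solve
\begin{equation}\label{scaled}
-\bigl(a+bD(u)\bigr)\Delta u+V_\e u=h(u).
\end{equation}
If $u>0$ solves \eqref{scaled}, then $u(\cdot/\e)$ solves \eqref{E}.

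For $v\ne0$ let $\Psi_\e(v)=\sup_{t>0}J_\e(tv)\in(0,\infty]$. This is a lower semicontinuous function, constant on rays, and it is infinite if $v_+=0$.

\begin{lemma}\label{rays}
If $v_+\ne0$, then $t\mapsto J_\e(tv)$ has exactly one critical point $t(v)>0$, and it is the maximum point. On the open set $\{v_+\neq0\}$ the function $\Psi_\e$ is $C^1$, and $u=t(v)v$ satisfies
\[
\Psi_\e'(v)=t(v)J_\e'(u),\qquad \|u\|^2\le4\Psi_\e(v),\qquad D(u)^2\ge \frac{3aS^3}{4C_0}.
\]
\end{lemma}

\begin{proof}
The function $t^{-3}J_\e'(tv)v=t^{-2}\|v\|^2+bD(v)^2-\int t^{-3}h(tv)v$ is continuous in $(t,v)$ and decreases strictly in $t$ from $+\infty$ to $-\infty$. So its zero $t(v)$ is unique and continuous in $v$. By maximality,
\[
J_\e(t(v)w)-J_\e(t(v)v)\le\Psi_\e(w)-\Psi_\e(v)\le J_\e(t(w)w)-J_\e(t(w)v).
\]
As $w\to v$, both ends equal $t(v)J_\e'(u)(w-v)+o(\|w-v\|)$, which gives the derivative. Finally, $J'_\e(u)u=0$ and \eqref{h} give $\Psi_\e(v)=J_\e(u)-\frac14J_\e'(u)u\ge\frac14\|u\|^2$ and $\|u\|^2\le\int h(u)u\le\frac14\|u\|^2+C_0S^{-3}D(u)^3$.
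\end{proof}

Let $\kappa$ be the least constant such that
\begin{equation}\label{kappa}
P_0(u)\le\kappa\,D(u)^3\qquad\text{for all }u\in H^1(\R^3).
\end{equation}
It is finite by \eqref{h} and Sobolev's inequality. Replacing $u$ by $u(\cdot/\sigma)$ multiplies both sides by $\sigma^3$.

\begin{lemma}\label{gap}
$\kappa>1/(6S^3)$.
\end{lemma}

\begin{proof}
The Sobolev extremal $U=(1+|x|^2/3)^{-1/2}$ satisfies
\[
D(U)=\int U^6=S^{3/2},\qquad\int U^5=4\sqrt3\,\pi,\qquad\int U^4=3\sqrt3\,\pi^2 .
\]
Also $\int(U-\tau)_+^2\le\int(\sqrt3/|x|-\tau)_+^2=4\sqrt3\,\pi/\tau$. Take $u=t(U-\tau)_+$ with $\tau=\sqrt{V_0}/t^2$. Then $D(u)\le t^2S^{3/2}$, and $u^6\ge t^6(U^6-6\tau U^5)$ by convexity. Hence
\[
P_0(u)-\frac{D(u)^3}{6S^3}\ge\int F(u)-4\sqrt3\,\pi\Bigl(t^6\tau+\frac{V_0t^2}{2\tau}\Bigr)
=\int F(u)-6\sqrt3\,\pi\sqrt{V_0}\;t^4 .
\]
By Fatou's lemma and (f), $\liminf_{t\to\infty}t^{-4}\int F(u)\ge\frac\ell4\int U^4>6\sqrt3\,\pi\sqrt{V_0}$. So the right side is positive for large $t$.
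\end{proof}

Let $c$ be the maximum of $\frac a2s+\frac b4s^2-\kappa s^3$ over $s\ge0$, attained at $s=d>0$. We work on the smooth closed hypersurface
\[
\Sigma_\e=\{v\in X_\e:D(v)=d\},
\]
which meets every ray once. The reason for this normalization is that
\begin{equation}\label{lower}
\Psi_\e(v)\ge J_\e(v)=c+\kappa d^3-P_\e(v)\qquad(v\in\Sigma_\e).
\end{equation}
By Lemma~\ref{rays} there is a constant $T$, independent of $\e$, such that
\begin{equation}\label{T}
T^{-1}\le t(v)\le T\quad\text{and}\quad\|v\|\le T\qquad\text{if }v\in\Sigma_\e,\ \Psi_\e(v)\le c+1.
\end{equation}
Fix $\eta>0$ so small that
\begin{equation}\label{eta}
C_0\eta^4\le\tfrac12\kappa d^2S,\qquad 32C_0(T\eta)^4\le\tfrac14aS .
\end{equation}
Define the obstacle $m_\e\in L^6$ and the excess $N_\e$, a continuous function on $L^6$, by
\[
m_\e(x)=\e^{-1}\one_\Lambda(\e x),\qquad N_\e(v)=\bigl|(|v|-m_\e)_+\bigr|_6 .
\]

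\section{Functions of low energy}

\begin{lemma}\label{test}
For small $\e>0$ there are $\gamma_\e\in(0,\frac12]$ and $w_\e\in C_c^\infty(\R^3)$, with $\gamma_\e\to0$ as $\e\to0$ and $\int x\,w_\e^6=0$, such that $\iota_\e(y):=w_\e(\cdot-y/\e)$ satisfies
\[
\iota_\e(y)\in\Sigma_\e,\qquad|\iota_\e(y)|\le m_\e,\qquad\Psi_\e(\iota_\e(y))<c+\gamma_\e\qquad\text{for all }y\in M.
\]
\end{lemma}

\begin{proof}
It suffices to find, for each fixed $\gamma>0$, one $w$ that works for all small $\e$; we then let $\gamma=\gamma_\e$ tend to $0$ slowly enough.

Choose $\phi\in C_c^\infty$ with $\kappa':=P_0(\phi)/D(\phi)^3>0$ so close to $\kappa$ that $\frac a2s+\frac b4s^2-\kappa's^3<c+\gamma$ for all $s\ge0$. Then every dilate $\phi_\sigma=\phi(\cdot/\sigma)$ has $J_0(\phi_\sigma)<c+\gamma$. Moreover
\[
J_0'(\phi_\sigma)\phi_\sigma=a\sigma D(\phi)+b\sigma^2D(\phi)^2-\sigma^3\int\bigl(h(\phi)\phi-V_0\phi^2\bigr)
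\]
vanishes for some $\sigma>0$, because the last integral is at least $2P_0(\phi)>0$. For this $\sigma$, Lemma~\ref{rays} gives $\Psi_0(\phi_\sigma)=J_0(\phi_\sigma)<c+\gamma$.

Let $w$ be the positive multiple of a translate of $\phi_\sigma$ with $D(w)=d$ and $\int x\,w^6=0$. As $\e\to0$, we have $J_\e(tw(\cdot-y/\e))=J_0(tw)+o(1)t^2$ uniformly in $y\in M$ and $t>0$, while $J_0(tw)\le-t^2$ for large $t$. So $\Psi_\e(w(\cdot-y/\e))<c+\gamma$ for all $y\in M$ when $\e$ is small. Since $M$ is a compact subset of $\Lambda$, also $|w(\cdot-y/\e)|\le m_\e$ for small $\e$.
\end{proof}

All solutions will be found on the rays through the closed set
\[
A_\e=\{v\in\Sigma_\e:\ \Psi_\e(v)\le c+2\gamma_\e,\ \ N_\e(v)\le\eta\}.
\]

\begin{proposition}\label{key}
Let $\e_n\to0$ and $v_n\in A_{\e_n}$. Along a subsequence there are $y_n\in\R^3$ such that $\e_ny_n\to y\in M$ and $v_n(\cdot+y_n)\to w\ne0$ in $L^6$.
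\end{proposition}

\begin{proof}
\emph{Step 1: cutting off.} Choose $r>0$ such that $V>V_0$ on $K\setminus\Lambda$, where $K=\{x:\dist(x,\Lambda)\le r\}$. Dropping the index $n$, put
\[
\theta(x)=\tfrac\pi2\min\{1,\dist(\e x,\Lambda)/r\},\qquad p=v\cos\theta,\qquad q=v\sin\theta .
\]
Then $|\nabla p|^2+|\nabla q|^2=|\nabla v|^2+v^2|\nabla\theta|^2$. By \eqref{T}, $p$ is bounded in $H^1$ and $D(p)+D(q)=d+o(1)$. Since $h$ is nondecreasing and $1-\cos\theta\le\sin^2\theta$,
\[
H(v)-H(p)\le(1-\cos\theta)\,vh(v)\le\tfrac\alpha4q^2+C_0q^2v^4 .
\]
Where $q\ne0$ we have $m_\e=0$, so $\int q^2v^4\le|q|_6^2\,N_\e(v)^4\le\eta^4D(q)/S$. Using $v^2=p^2+q^2$ and \eqref{eta}, we get $P_\e(v)\le P_\e(p)+\frac12\kappa d^2D(q)$. Write $P_\e(p)=P_0(p)-R$, where
\[
R=\tfrac12\int(V_\e-V_0)p^2 .
\]
The integrand is nonnegative, because $p=0$ outside $K/\e$. Now \eqref{lower} and \eqref{kappa} give, respectively,
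\begin{align*}
P_0(p)&\ge\kappa d^3-2\gamma_\e+R-\tfrac12\kappa d^2D(q),\\
P_0(p)&\le\kappa D(p)^3\le\kappa d^2D(p)+o(1)=\kappa d^3-\kappa d^2D(q)+o(1).
\end{align*}
Comparing the two lines, we conclude that
\begin{equation}\label{extremal}
R_n\to0,\qquad D(q_n)\to0,\qquad D(p_n)\to d,\qquad P_0(p_n)\to\kappa d^3 .
\end{equation}
In particular $|v_n-p_n|_6\le|q_n|_6\to0$, so it suffices to prove the assertion for $p_n$.

\emph{Step 2: a nonzero limit.} By Lemma~\ref{gap} we can fix $\mu>0$ with $(\frac16+\mu)S^{-3}<\kappa$. By (f), $F(s)\le\mu s^6+Cs^4$, so
\[
P_0(p_n)\le(\tfrac16+\mu)S^{-3}D(p_n)^3+C|p_n|_4^4 .
\]
Thus $\liminf|p_n|_4>0$ by \eqref{extremal}. Summing the embedding $H^1(Q)\subset L^4(Q)$ over a tiling by unit cubes $Q$ gives
\[
|p_n|_4^4\le C\|p_n\|_{H^1}^2\sup_Q\|p_n\|_{L^4(Q)}^2 .
\]
So there are unit cubes $Q_n$, with centres $y_n$, such that $\liminf\|p_n\|_{L^4(Q_n)}>0$. Along a subsequence, $\tilde p_n=p_n(\cdot+y_n)$ converges weakly in $H^1$ and a.e.\ to some $w$, and $w\ne0$ by Rellich's theorem. Since $Q_n$ meets $K/\e_n$, we may assume that $\e_ny_n\to y\in K$. Fatou's lemma and $R_n\to0$ give $(V(y)-V_0)\int w^2\le0$. Hence $y\in M$.

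\emph{Step 3: no splitting.} Weak convergence gives $D(\tilde p_n-w)\to d-D(w)$, and (BL) gives $P_0(\tilde p_n)=P_0(w)+P_0(\tilde p_n-w)+o(1)$. By \eqref{extremal} and \eqref{kappa},
\[
d^3\le D(w)^3+\bigl(d-D(w)\bigr)^3 .
\]
As $0<D(w)\le d$, this forces $D(w)=d$. So $D(\tilde p_n-w)\to0$, and $\tilde p_n\to w$ in $L^6$.
\end{proof}

Define the barycentre $B_\e(v)=|v|_6^{-6}\int\e x\,\one_\Lambda(\e x)\,v^6\,dx$, which is continuous on $\Sigma_\e$. In Proposition~\ref{key} the point $y$ lies in the open set $\Lambda$. Therefore $m_{\e_n}(\cdot+y_n)\to\infty$ pointwise, and the uniformly bounded weights $\e_n(x+y_n)\one_\Lambda(\e_n(x+y_n))$ tend pointwise to $y$. The $L^6$ convergence and dominated convergence give $N_{\e_n}(v_n)\to0$ and $B_{\e_n}(v_n)\to y$ along the subsequence. Since the sequences were arbitrary, for all small $\e$
\begin{equation}\label{inactive}
N_\e<\eta\ \text{ on }A_\e\qquad\text{and}\qquad B_\e(A_\e)\subset M_\delta .
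\end{equation}

\section{Existence and multiplicity}

In this section $\e$ is fixed and so small that Lemma~\ref{test} and \eqref{inactive} hold.

\begin{lemma}\label{PS}
If $v_n\in A_\e$ and $\Psi_\e'(v_n)\to0$, then $(v_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{rays} and \eqref{T}, $u_n=t(v_n)v_n$ is bounded and $J_\e'(u_n)\to0$. Along a subsequence, $t(v_n)$ has a positive limit and $u_n\to u$ weakly in $X_\e$ and a.e. It suffices to show that $z_n=u_n-u\to0$ in $X_\e$. We have
\[
|z_n|\le T(|v_n|-m_\e)_++\min\{|z_n|,\,Tm_\e+|u|\}.
\]
The last term tends to $0$ in $L^6$ by dominated convergence. Hence $\limsup|z_n|_6\le T\eta$.

By monotonicity, $0\le h(u_n)\le h(2|z_n|)+h(2|u|)$. Also $\int h(2|u|)|z_n|\to0$, because $|z_n|\rightharpoonup0$ in $L^2$ and in $L^6$. So $J_\e'(u_n)z_n\to0$ and weak convergence, together with \eqref{h} and \eqref{eta}, give
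\[
\|z_n\|^2+bD(u_n)D(z_n)=\int h(u_n)z_n+o(1)\le\tfrac\alpha2|z_n|_2^2+32C_0|z_n|_6^6+o(1)\le\tfrac34\|z_n\|^2+o(1).
\]
Thus $\|z_n\|\to0$.
\end{proof}

To apply (LS) inside $A_\e$, take a smooth nondecreasing function $\zeta$ with $\zeta(s)=s$ for $s\le c+\gamma_\e$ that is constant for $s\ge c+2\gamma_\e$. Put $\varphi=\zeta\circ\Psi_\e$ on $A_\e$, and $\varphi=\max\zeta$ on the open set $\Sigma_\e\setminus A_\e$. Near any point of $A_\e$ we have $\Psi_\e<\infty$ and, by \eqref{inactive}, $N_\e<\eta$, so that $\varphi=\zeta\circ\Psi_\e$ there. Hence $\varphi$ is a positive $C^1$ function on $\Sigma_\e$. The open set $\Omega=\{\varphi<c+\gamma_\e\}$ satisfies
\[
\iota_\e(M)\subset\Omega\subset A_\e,\qquad\varphi=\Psi_\e\ \text{ on }\Omega .
\]

Let $v\in\Omega$. For every $\xi\in X_\e$, the vector $\xi-d^{-1}(\int\nabla v\cdot\nabla\xi)\,v$ is tangent to $\Sigma_\e$ at $v$. Since $\Psi_\e'(v)v=0$ and $\|v\|\le T$, it follows that $\|\Psi_\e'(v)\|\le C\|\nabla_{\Sigma_\e}\varphi(v)\|$. By Lemma~\ref{PS}, (LS) applies. The map $\iota_\e$ is continuous, so $\iota_\e(M)$ is compact, and $\Omega$ contains at least $\cat_\Omega(\iota_\e(M))$ zeros of $\Psi_\e'$.

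By Lemma~\ref{test}, $B_\e(\iota_\e(y))=y$ for $y\in M$. If a closed subset $Z$ of $\Omega$ is contracted in $\Omega$ by a homotopy $\Gamma_s$, then by \eqref{inactive} the homotopy $B_\e\circ\Gamma_s\circ\iota_\e$ contracts the closed set $\iota_\e^{-1}(Z)$ in $M_\delta$. Therefore $\cat_\Omega(\iota_\e(M))\ge\cat_{M_\delta}(M)$. Distinct points of $\Sigma_\e$ lie on distinct rays, so by Lemma~\ref{rays}
\[
\mathcal C_\e=\{t(v)v:\ v\in A_\e,\ \Psi_\e'(v)=0\}
\]
consists of at least $\cat_{M_\delta}(M)$ nonzero nonnegative solutions of \eqref{scaled}.

(If only one solution is wanted, $B_\e$ and (LS) are not needed: $\varphi$ attains its minimum, by Ekeland's principle and Lemma~\ref{PS}.)

\section{Decay and concentration}

Put
\[
\beta^2=\frac{3\alpha}{4(a+bT^2d)},\qquad L=\frac{C_0}a,\qquad g(x)=e^{-\beta|x|},\qquad G(x)=\frac{g(x)}{4\pi|x|}.
\]
Let $u\in\mathcal C_\e$. By \eqref{scaled}, \eqref{h} and \eqref{T}, the inequality $-\Delta u+\beta^2u\le Lu^5$ holds against all nonnegative test functions in $X_\e$. Since $u^5\in L^{6/5}\subset H^{-1}$, the function $\bar u=L\,G*u^5\ge0$ lies in $H^1$ and solves $-\Delta\bar u+\beta^2\bar u=Lu^5$. The function $(u-\bar u)_+\le u$ lies in $X_\e$, and testing the difference with it shows that it vanishes. Thus
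\begin{equation}\label{sub}
0\le u\le L\,G*u^5\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{decay}
Suppose that the functions $u_n$ satisfy \eqref{sub}, are bounded in $H^1$, and converge in $L^6$. Then $u_n\le Cg$ a.e., with $C$ independent of $n$.
\end{lemma}

\begin{proof}
For $u=u_n$ and $k>0$, let $E=\{|x|>k\}\cup\{u>k\}$ and $\rho=Lu^4\one_E$. Since $(u_n)$ converges in $L^6$, $\int_Eu^6\to0$ as $k\to\infty$, uniformly in $n$. By the Cauchy--Schwarz and Hardy inequalities, we can therefore fix $k$ such that, for all $n$ and $x$,
\[
\int\frac{\rho(y)\,dy}{4\pi|x-y|}\le\frac L{2\pi}\,D(u)^{1/2}\Bigl(\int_Eu^6\Bigr)^{1/2}\le\frac12 .
\]
In particular $G*\rho\le\frac12$. The triangle inequality gives $G(x-y)g(y)\le g(x)/(4\pi|x-y|)$. Since $u^5\one_{E^c}\le k^5e^{\beta k}g\,\one_{\{|x|\le k\}}$, we obtain
\[
G*(\rho g)\le\tfrac12g,\qquad L\,G*(u^5\one_{E^c})\le C_1g,
\]
with $C_1$ independent of $n$. Put $z=(u-2C_1g)_+$. By \eqref{sub},
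\[
u\le G*(\rho u)+C_1g\le G*(\rho z)+2C_1g,\qquad\text{so}\qquad z\le G*(\rho z).
\]
Multiply by $\rho$ and integrate. Tonelli's theorem gives $\int\rho z\le\int\rho z\,(G*\rho)\le\frac12\int\rho z$. Since $\int\rho z\le L\int u^5<\infty$, we get $\rho z=0$, and then $z\le G*(\rho z)=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\mathcal S_\e=\{u(\cdot/\e):u\in\mathcal C_\e\}$. For small $\e$ this set has at least $\cat_{M_\delta}(M)$ elements.

Take any $\e_n\to0$ and $u_n\in\mathcal C_{\e_n}$. By Proposition~\ref{key} and \eqref{T}, along a subsequence $\e_ny_n\to y\in M$, and $u_n(\cdot+y_n)$ is bounded in $H^1$ and has a nonzero limit in $L^6$. The inequality \eqref{sub} is translation invariant, so Lemma~\ref{decay} gives
\[
u_n(x)\le Ce^{-\beta|x-y_n|}.
\]
By \eqref{scaled}, $\Delta u_n$ is then locally bounded, so $u_n\in C^1$. It is positive by the strong maximum principle, and it attains its maximum because it decays. Since $|u_n|_6^6\le|u_n|_\infty^4|u_n|_2^2$, the maxima are bounded away from $0$. Hence all maximum points $x_n$ of $u_n$ satisfy $|x_n-y_n|\le C'$. Consequently
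\[
u_n(x)\le Ce^{\beta C'}e^{-\beta|x-x_n|}\qquad\text{and}\qquad\e_nx_n\to y\in M\subset\Lambda .
\]
After rescaling, these are the assertions of the Theorem along a subsequence of an arbitrary sequence.

This implies the uniform statement. If no pair $(\e_0,C)$ worked, counterexamples for the pairs $(1/n,n)$ would form a sequence with no such subsequence. For the same reason $\dist(x_u,M)\to0$ uniformly.
\end{proof}

\end{document}
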